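\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{DEFN}[THM]{Definition}
\newtheorem{REM}[THM]{Remark}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\jp}[1]{\llbracket #1\rrbracket}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\title[Stable $k$-exact finite volume schemes]{High-order finite volume schemes on
unstructured meshes can be made stable and optimally accurate by the choice of
reconstruction alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite volume schemes with $k$-exact reconstruction are widely used for hyperbolic
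equations on unstructured meshes, although their stability on such meshes has lacked a
proof. For every $k\geq2$ and every sufficiently fine quasi-uniform simplicial mesh of a
periodic domain in $\RR^d$, we construct a linear, mean-preserving, $k$-exact
reconstruction with stencils of bounded size that has the following properties. With the
Lax--Friedrichs flux, or any other uniformly dissipative flux, the usual finite volume
scheme is $L^2$ stable for symmetric hyperbolic systems with constant coefficients,
uniformly in time and in the mesh. If $k>d/2$, it converges with the design order $k+1$ to
smooth solutions of nonlinear symmetrizable systems. Both results extend to explicit
Runge--Kutta time stepping under the usual CFL condition. The proof adapts an idea of Sun
for discontinuous Galerkin operators of reduced degree: the energy produced by discarding
polynomial modes is bounded by a product of two jump seminorms and absorbed by the
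numerical dissipation. The result is an existence theorem, and its stencils are much larger
than those used in practice.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a stability analysis and optimal error estimates for cell-centered finite
volume (FV) schemes of arbitrarily high order on unstructured meshes. The schemes have the
classical form \eqref{eq:fv}. The only ingredient that we design is the reconstruction,
which is defined in \eqref{eq:R}.

\subsection{The $k$-exact FV method.}
Consider the system of conservation laws
\begin{equation}\label{eq:pde}
u_t=\cF(u):=-\sum_{i=1}^d\partial_i f_i(u),\qquad x\in\Omega=\RR^d/\ZZ^d .
\end{equation}
The method of Barth and Frederickson \cite{BF} stores one average $u_K$ in each cell $K$. A
reconstruction $R$ turns nearby averages into a polynomial of degree $k$ on each cell. It
preserves the averages, and it is \emph{$k$-exact}, which means that it reproduces
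polynomials of degree $k$. The averages are advanced by
\begin{equation}\label{eq:fv}
\frac{d u_K}{dt}=-\frac1{|K|}\int_{\partial K}
\widehat f\big((Ru_h)^{\rm int},(Ru_h)^{\rm ext},n_K\big)\,ds ,
\end{equation}
where $\widehat f$ is a two-point numerical flux. This scheme underlies the ENO and WENO
methods on unstructured meshes \cite{Ab,HS}, and it is the $P_0P_k$ member of the family in
\cite{DBTM}. We study the following question.

\begin{quote}
\emph{Given an unstructured mesh and a degree $k$, is there a $k$-exact reconstruction with
stencils of bounded size for which \eqref{eq:fv} is stable, uniformly in the mesh, and
converges with order $k+1$?}
\end{quote}

\subsection{The truncation error argument and its limitations.}
For smooth data, $k$-exactness gives an $O(h^{k+1})$ error in the flux, and the scheme is
therefore said to have order $k+1$. This argument has two gaps. The flux error is divided
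by $h$ in \eqref{eq:fv}, and on an irregular mesh the errors on different faces need not
cancel. More seriously, exactness does not imply stability. Fourier analysis is unavailable
on general meshes, and the energy method in the $L^2$ norm fails for every reconstruction
with $k\geq2$, already in one dimension (Proposition \ref{prop:no}).

\subsection{Literature review.}
For scalar equations, convergence of limited higher-order FV schemes on unstructured meshes
was proved in \cite{CCL,KNR}. These proofs treat the scheme as a perturbation of a monotone
one and do not give a high-order rate. For first-order schemes and smooth solutions of
systems, the rate $h^{1/2}$ was obtained in \cite{JR}.

The closest works concern linear reconstructions. Haider, Croisille, and Courbet \cite{HCC}
studied the case $k=1$. They found unstable least-squares schemes on tetrahedral meshes and
gave a criterion that favors larger stencils. Zangeneh and Ollivier-Gooch \cite{ZO} improve
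stability on a given mesh with the help of computed eigenvalues. Bakhvalov and Surnachev
\cite{BS} obtain the order $k+1$ on meshes with a periodic pattern from a zero-mean
condition on the truncation error, with stability as a hypothesis. To our knowledge, the
question above has been open on general meshes even for linear advection.

More is known once the form \eqref{eq:fv} or the generality of the mesh is given up.
Discontinuous Galerkin (DG) methods store all polynomial modes, and they admit error
estimates for nonlinear systems; see \cite{ZS} and the recent work \cite{CLS}. Galerkin
methods on a reconstructed space \cite{LMSY} have one unknown per cell, but their mass
matrix couples the cells. Spectral volume methods \cite{Wa} and FV reformulations of DG
methods \cite{VA} use control volumes obtained by subdividing larger elements.
Summation-by-parts operators on point clouds are constructed in \cite{HYK}.

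\subsection{Challenges, main ideas, and main results.}
Let $L_h$ be the $P^k$-DG operator and let $\Pi$ be the projection onto piecewise
constants. Then \eqref{eq:fv} reads $du_h/dt=\Pi L_h(Ru_h)$. All modes of the DG operator
except the lowest are discarded, and this destroys the DG energy identity.

Our starting point is the work of Sun \cite{Sun}, who discards the highest mode at the
inner stages of a Runge--Kutta (RK) method. Let $\Pi_\perp$ be the projection onto that
mode and let $\jp{\cdot}$ be the jump seminorm. The discarded mode is orthogonal to
derivatives of discrete functions, and Sun deduces that
\begin{equation}\label{eq:sun}
|(L_h\Pi_\perp L_hv,w)|\leq Ch^{-1}\jp{v}\jp{w}.
\end{equation}
Since \emph{both} arguments enter through their jumps, the numerical dissipation can absorb
the perturbation.

For an FV scheme the discarded modes are not orthogonal to derivatives, so this structure
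has to be built. We group the cells into aggregates and introduce an auxiliary finite
element space $V$. We then construct an approximation operator $T$ such that, for
$\psi\in V$, the function $T\psi$ is constant on aggregates and $T\psi-\psi$ is orthogonal
to $V$ and to its derivatives. This operator determines the energy norm. A further
difficulty is that a single reconstructed value on a face has to serve all $d$ coordinate
directions. We resolve it by making the interfaces between aggregates non-flat. The results
are as follows.
\begin{itemize}
\item The symmetric part of the central FV derivative satisfies a two-sided bound like
\eqref{eq:sun} (Lemma \ref{lem:key}). Hence \eqref{eq:fv} is contractive, in a norm
uniformly equivalent to the $L^2$ norm, for symmetric systems with constant coefficients
(Theorem \ref{thm:stab}).
\item For smooth solutions of nonlinear symmetrizable systems and $k>d/2$, the error is
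$O(h^{k+1})$. With suitable explicit RK methods of order $r$ and $\tau\leq\lambda_0h$, it
is $O(h^{k+1}+\tau^r)$ (Theorem \ref{thm:err}).
\end{itemize}
We also borrow three older ideas. Non-diagonal energy norms for high-order schemes go back
to Kreiss and Scherer \cite{KS}. Damping only the fluctuation about a coarse space is the
principle of Guermond's subgrid viscosity \cite{Gu}. The passage from linearized stability
to nonlinear convergence follows Strang \cite{St}.

\subsection{Significance and scope.}
The theorems answer the question affirmatively for all $k\geq2$ in dimensions $d\leq3$, and
for all $k>d/2$ in higher dimensions. The simplicial mesh is prescribed and needs no
smoothness or repeated pattern. The reconstruction acts componentwise and depends on the
equation only through a lower bound on one scalar parameter.

The results have limitations. The domain is periodic and the mesh is quasi-uniform. The
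viscosity matrix of the flux must be positive definite, which excludes the pure upwind flux
when some faces are characteristic (see Remark \ref{rem:upwind}). The stencils are bounded
independently of $h$ but very large, so we do not propose the construction as a practical
algorithm and report no computations. We make no stability claim for the usual
least-squares reconstruction.

\subsection{Organization of the paper.}
Section \ref{sec:not} fixes the notation. Sections \ref{sec:stab} and \ref{sec:err} contain
the stability analysis and the error estimates. Both rest on Lemma \ref{lem:key}, whose
proof is deferred to Section \ref{sec:proofs}. Section \ref{sec:con} concludes the paper.

\section{Notations and preliminaries}\label{sec:not}

\subsection{Meshes and spaces}
Let $\Omega_h=\{K\}$ be a face-to-face simplicial mesh of $\Omega$. Each cell has diameter
at most $h$ and contains a ball of radius $\varrho h$, where $\varrho>0$ is fixed. Constants
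$C$ and $c$ are positive and depend on the mesh only through $\varrho$. We take $h$ small
enough that all neighborhoods of size $O(h)$ used below can be identified with subsets of
$\RR^d$.

Let $V_h^k$ be the space of piecewise polynomials of degree at most $k$, and let $\Pi$ be
the $L^2$ projection onto $V_h^0$. We write $(\cdot,\cdot)$ and $\nm{\cdot}$ for the $L^2$
inner product and norm, and $|\cdot|$ for the Euclidean and spectral norms. Scalar operators
act componentwise on vector-valued functions.

Each face $F$ has a unit normal $n_F$ pointing from a cell $K^-$ to a cell $K^+$. We set
$[v]=v^+-v^-$ and $\{v\}=(v^++v^-)/2$. The mean over a set $F$ is $\av{\cdot}_F$, and
$x_K,x_F$ are barycenters. For a Lipschitz function $\phi$, the divergence theorem gives
\begin{equation}\label{eq:gauss}
(\Pi\partial_i\phi)|_K=\frac1{|K|}\sum_{F\subset\partial K}|F|\,n_{K,i}\av{\phi}_F .
\end{equation}

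\subsection{Local operators}
Let $N_\rho(K)$ be the union of the cells within distance $\rho h$ of $K$. A linear operator
$B$ is called \emph{local} if
\[
\nm{Bv}_{L^\infty(K)}\leq C\nm{v}_{L^\infty(N_\rho(K))}\qquad\forall K\in\Omega_h,
\]
with $C$ and $\rho$ independent of the mesh. We will use the following elementary facts.
\begin{itemize}
\item Sums and compositions of local operators are local. By \eqref{eq:gauss},
$h\Pi\partial_i$ is local on Lipschitz functions.
\item By the inverse estimate, a local operator is uniformly bounded in $L^2$ if its domain
is $V_h^0$, or consists of piecewise polynomials of bounded degree on a uniform grid with
spacing comparable to $h$.
\item An operator from $V_h^0$ to itself is local exactly when its matrix entries are
bounded and vanish for cells more than $Ch$ apart. In that case, if $a$ has Lipschitz
constant $\lambda$, the commutator with multiplication by the cell values $a(x_K)$ has norm
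at most $C\lambda h$.
\end{itemize}

\begin{DEFN}[Admissible reconstruction]
A local operator $R:V_h^0\to V_h^k$ is an \emph{admissible reconstruction of degree $k$} if
$\Pi R=I$, and if $Rv=p$ on $K$ whenever $p$ is a polynomial of degree at most $k$ and
$v=\Pi p$ on $N_\rho(K)$.
\end{DEFN}

For such an operator, comparison with a Taylor polynomial gives
\begin{equation}\label{eq:Racc}
\nm{R\Pi v-v}_{L^\infty}\leq Ch^{k+1}|v|_{W^{k+1,\infty}} .
\end{equation}

\subsection{FV and RK schemes}
We consider conservative fluxes in viscosity form,
\begin{equation}\label{eq:flux}
\widehat f(a,b,n)=\frac12\sum_{i=1}^dn_i\big(f_i(a)+f_i(b)\big)-\frac12Q(a,b,n)(b-a),
\end{equation}
with $Q(a,b,n)=Q(b,a,-n)$. The matrix $Q$ is assumed to be locally bounded and locally
Lipschitz in $(a,b)$, uniformly in $n$. The scheme \eqref{eq:fv} is
$du_h/dt=\cF_h(u_h)$, where
\begin{equation}\label{eq:Fh}
(\cF_h(u_h),v)=\sum_F\int_F\widehat f\big((Ru_h)^-,(Ru_h)^+,n_F\big)\cdot[v]\,ds
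\qquad\forall v\in V_h^0 .
\end{equation}
Given matrix fields $A_i(x)$ and matrices $Q_F$, we also define the linear operator $\cA$ by
\begin{equation}\label{eq:A}
(\cA\xi,v)=\sum_F|F|\Big(\sum_{i=1}^dn_{F,i}A_i(x_F)\av{\{R\xi\}}_F
-\frac12Q_F\av{[R\xi]}_F\Big)\cdot[v]\qquad\forall v\in V_h^0.
\end{equation}
If $f_i(u)=A_iu$ and $Q$ depends only on $n$, then $\cF_h=\cA$ with $Q_F=Q(n_F)$.

An explicit RK method with stability polynomial $\Theta$ is called \emph{monotonically
stable} if there is $c_\star>0$ such that $\nm{\Theta(B)}\leq1$ for every operator $B$ on a
finite-dimensional inner product space with $B+B^\top\leq0$ and $\nm{B}\leq c_\star$.

\begin{PROP}[Stable RK methods \cite{Ta,SS}]
If $\Theta(z)=\sum_{j=0}^rz^j/j!$ and $r\equiv3\pmod 4$, then the method is monotonically
stable.
\end{PROP}

This covers all three-stage third-order methods. For each such $r$, it also covers the
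method of order $r$ obtained by extrapolating the forward Euler method with $1,\dots,r$
substeps.

\section{Stability analysis}\label{sec:stab}

\subsection{Main result}

\begin{THM}[Stability]\label{thm:stab}
Let $k\geq2$. There are positive constants $h_0,\mu_0,C$, depending only on $d,k,\varrho$,
with the following property. On every mesh with $h\leq h_0$ there are an inner product norm
$\nm{\cdot}_G$ on $V_h^0$ satisfying
\begin{equation}\label{eq:equiv}
\tfrac12\nm{v}\leq\nm{v}_G\leq C\nm{v},
\end{equation}
and, for each $\mu\geq0$, an admissible reconstruction $R=R_\mu$ of degree $k$, such that
the following holds. Let $f_i(u)=A_iu$ with constant symmetric matrices $A_i$, let $Q$
depend only on $n$, and suppose that
\begin{equation}\label{eq:cond}
|A_i|\leq\beta,\qquad y\cdot Q_Fy\geq\nu|y|^2\quad\forall y,F,\qquad \mu\nu\geq\mu_0\beta .
\end{equation}
\begin{enumerate}
\item For every solution of \eqref{eq:fv}, $\nm{u_h(t)}_G$ is nonincreasing. In particular,
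$\nm{u_h(t)}\leq2C\nm{u_h(0)}$ for all $t\geq0$.
\item For a monotonically stable RK method, $\nm{u_h^{n+1}}_G\leq\nm{u_h^n}_G$ whenever
$(\beta+\mu\max_F|Q_F|)\tau\leq ch$, where $c$ depends only on $d,k,\varrho,c_\star$.
\end{enumerate}
\end{THM}

For the Lax--Friedrichs flux $Q=\alpha I$ with $\alpha\geq\max_i|A_i|$, the single
reconstruction $R_{\mu_0}$ therefore serves all symmetric systems.

\subsection{Preliminaries: the need for a modified norm}
The next observation is not used later. It explains why $\nm{\cdot}_G$ cannot be the $L^2$
norm.

\begin{PROP}[Failure of the $L^2$ energy method]\label{prop:no}
Consider $u_t+u_x=0$ on meshes with cells of length $h$ in $(-\frac12,0)$ and $h/2$ in
$(0,\frac12)$. For any admissible reconstruction of degree $k\geq2$, any uniformly bounded
$Q_F$, and all small $h$, there is $v\neq0$ with $(\cA v,v)\geq ch^{-1}\nm{v}^2$.
\end{PROP}

\begin{proof}
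Take $g\in C_c^\infty(\RR)$ with $g'(0)=1$. Let $0<\varepsilon<1$,
$\phi(x)=g(\varepsilon x/h)$, and $v=\Pi\phi$. By \eqref{eq:Racc}, the numerical flux is
$\phi(x_F)+O(\varepsilon^3)$. Since $\sum_F|[v]|\leq C$ and $(\phi',\phi)=0$, Taylor expansion
on the $O(1/\varepsilon)$ cells that meet the support gives
\begin{align*}
(\cA v,v)&=-(\phi',\Pi\phi)+O(\varepsilon^3)
=(\phi'-\Pi\phi',\phi-\Pi\phi)+O(\varepsilon^3)\\
&=\sum_K\frac{|K|^2}{12}\int_K\phi'\phi''\,dx+O(\varepsilon^3)
=\frac{\varepsilon^2}{32}+O(\varepsilon^3).
\end{align*}
Fix $\varepsilon$ small and note that $\nm{v}^2\leq Ch/\varepsilon$.
\end{proof}

\subsection{The reconstruction}
Given a partition of the cells into groups, called \emph{aggregates}, let
$\cS\subset V_h^0$ be the space of functions that are constant on each aggregate. Let
$\Gamma^\circ$ be the set of faces whose two cells belong to the same aggregate, and set
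\[
\jp{v}^2=\sum_{F\in\Gamma^\circ}|F|\,|[v]|^2,\qquad v\in V_h^0 .
\]
The following lemma is the counterpart of \eqref{eq:sun}. It is proved in Section
\ref{sec:proofs}.

\begin{LEM}[Bounding the energy defect by jumps]\label{lem:key}
For $h\leq h_0$ there exist a partition into aggregates, a space $V$ of continuous
tensor-product finite elements of degree $k+1$ on a uniform grid with spacing comparable to
$h$, and local operators $G:V_h^0\to V_h^0$ and $\Phi:V_h^0\to W^{1,\infty}(\Omega)$ with the
following properties.
\begin{enumerate}
\item $G$ is symmetric, and $\nm{v}_G=(Gv,v)^{1/2}$ satisfies \eqref{eq:equiv}.
\item For all $\psi\in V$, we have $G\Pi\psi\in\cS$ and $\Phi G\Pi\psi=\psi$.
\item The operators $D_i=\Pi\partial_i\Phi$ satisfy
\begin{equation}\label{eq:key}
|(D_iv,w)+(D_iw,v)|\leq C_0\jp{v}\jp{w}\qquad\forall v,w\in V_h^0 .
\end{equation}
\end{enumerate}
All constants depend only on $d,k,\varrho$.
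\end{LEM}

Let $R_\star v$ be the $L^2$ projection of $\Phi Gv$ onto $V_h^k$. We obtain $Rv$ by adding a
quadratic polynomial to $R_\star v$ in each cell, so that
\begin{equation}\label{eq:R}
\Pi Rv=v,\qquad
\av{(Rv)^\pm}_F=\av{\Phi Gv}_F\pm
\begin{cases}\frac\mu2[Gv],&F\in\Gamma^\circ,\\ 0,&F\notin\Gamma^\circ.\end{cases}
\end{equation}
These conditions prescribe the cell mean and the $d+1$ face means in each cell. To meet
them, let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates. The function
$1-d\lambda_j$ has mean one on the face $\lambda_j=0$ and mean zero on the other faces. The
function $\frac2{d+1}-\sum_j\lambda_j^2$ has mean zero on all faces and mean
$\frac2{d+1}-\frac2{d+2}\neq0$ on the cell. Thus a unique combination of these $d+2$ functions
achieves \eqref{eq:R}, and it is bounded by a constant times the mismatch in the means.
Since $k\geq2$, we have $Rv\in V_h^k$.

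\begin{LEM}[Admissibility and accuracy of face means]\label{lem:R}
$R$ is an admissible reconstruction of degree $k$, with a stencil radius independent of
$\mu$. Moreover,
\begin{equation}\label{eq:face}
|\av{(R\Pi v)^\pm-v}_F|\leq C(1+\mu)h^{k+2}|v|_{W^{k+2,\infty}} .
\end{equation}
\end{LEM}

\begin{proof}
Locality and $\Pi R=I$ follow from the construction. Lemma \ref{lem:key}(2) and
\eqref{eq:R} give
\begin{equation}\label{eq:exact}
\av{(R\Pi\psi)^\pm}_F=\av{\psi}_F\qquad\forall\psi\in V .
\end{equation}
Let $p$ have degree at most $k$ and let $v=\Pi p$ on $N_\rho(K)$. Choose $\psi\in V$ equal to
$p$ on $N_\rho(K)$. By locality, $Rv=R\Pi\psi$ on $K$. On this cell $R_\star\Pi\psi=p$ already
has the required means, so the correction vanishes and $Rv=p$. For \eqref{eq:face}, subtract
from $v$ its Lagrange interpolant in $V$, whose error is $O(h^{k+2})$, and use
\eqref{eq:exact} and locality.
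\end{proof}

\begin{REM}[Other starting points]
The same proof allows any admissible reconstruction of degree $k$ in place of $R_\star$.
Thus each of them can be stabilized by a local, piecewise quadratic correction.
\end{REM}

\subsection{Proof of Theorem \ref{thm:stab}}
We set $\mu_0=dC_0$. The energy estimate is stated for variable coefficients, as needed in
Section \ref{sec:err}.

\begin{LEM}[Energy estimate]\label{lem:energy}
Let $A_i(x)$ be symmetric with Lipschitz constant $\lambda\geq0$, and assume
\eqref{eq:cond}. Then
\[
(\cA\xi,G\xi)\leq C\lambda\nm{\xi}^2,\qquad
\nm{\cA}\leq Ch^{-1}\big(\beta+\mu\max_F|Q_F|\big).
\]
\end{LEM}

\begin{proof}
Let $w=G\xi$. By \eqref{eq:R}, $\av{\{R\xi\}}_F=\av{\Phi w}_F$ on all faces. Also
$\av{[R\xi]}_F=\mu[w]$ on $\Gamma^\circ$, and $\av{[R\xi]}_F=0$ on the other faces. The bound
on $\nm{\cA}$ follows by locality.

Take $v=w$ in \eqref{eq:A}. The terms with $Q_F$ contribute at most $-\frac12\mu\nu\jp{w}^2$.
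We regroup the remaining terms by cells and replace $A_i(x_F)$ by $\bar A_i|_K=A_i(x_K)$.
This changes their sum by at most $C\lambda\nm{w}^2$. Hence, by \eqref{eq:gauss},
\begin{equation}\label{eq:e1}
(\cA\xi,w)\leq-\sum_{i=1}^d(\bar A_iD_iw,w)-\frac{\mu\nu}2\jp{w}^2+C\lambda\nm{w}^2 .
\end{equation}
Since $hD_i$ is local, $\nm{\bar A_iD_i-D_i\bar A_i}\leq C\lambda$. Using the symmetry of
$\bar A_i$, and then \eqref{eq:key} for each component, we get
\[
2|(\bar A_iD_iw,w)|\leq|(D_iw,\bar A_iw)+(D_i\bar A_iw,w)|+C\lambda\nm{w}^2
\leq C_0\jp{w}\jp{\bar A_iw}+C\lambda\nm{w}^2 .
\]
Furthermore, $\jp{\bar A_iw}\leq\beta\jp{w}+C\lambda h^{1/2}\nm{w}$ and
$\jp{w}\leq Ch^{-1/2}\nm{w}$. Substitution into \eqref{eq:e1} yields
\[
(\cA\xi,w)\leq\tfrac12(dC_0\beta-\mu\nu)\jp{w}^2+C\lambda\nm{w}^2 .
\]
The first term is nonpositive by \eqref{eq:cond}, and $\nm{w}\leq C\nm{\xi}$.
\end{proof}

For constant coefficients, $\lambda=0$, so $\cA$ is semi-negative in the inner product
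$(G\,\cdot,\cdot)$. This proves part (1) of Theorem \ref{thm:stab}. By \eqref{eq:equiv}, the
time step restriction in part (2) implies $\tau\nm{\cA}_G\leq c_\star$ if $c$ is small enough.
Then $\nm{\Theta(\tau\cA)}_G\leq1$, which proves part (2).\qed

\section{Optimal error estimates}\label{sec:err}

\subsection{Main result}
Let the fluxes $f_i$ be smooth on an open set $\mathcal U$ of states. We assume that there is
a smooth invertible matrix $M(a)$, $a\in\mathcal U$, such that all $Mf_i'M^{-1}$ are symmetric.
If \eqref{eq:pde} has an entropy $\eta$ with $\eta''>0$, one can take $M=(\eta'')^{1/2}$. Let
$u\in C^\infty(\Omega\times[0,t_\star];\mathcal U)$ solve \eqref{eq:pde}. Suppose that, for all
$a$ in the range of $u$, all unit vectors $n$, and all $y$,
\begin{equation}\label{eq:cond2}
|M(a)f_i'(a)M(a)^{-1}|\leq\beta,\qquad
y\cdot M(a)Q(a,a,n)M(a)^{-1}y\geq\nu|y|^2,\qquad\nu>0 .
\end{equation}
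The second condition holds for the Lax--Friedrichs flux. For the Euler equations away from
vacuum, it also holds for the local Lax--Friedrichs flux, and for the Roe flux with an
entropy fix applied to all fields. In this section, constants may also depend on
$u,t_\star,f_i,Q,M,\mu$, and the RK method.

\begin{THM}[Optimal error estimates]\label{thm:err}
Let $k\geq2$ and $k>d/2$. Use $R=R_\mu$ with a fixed $\mu\geq\mu_0\beta/\nu$, and take $\Pi u(0)$
as the initial value. For all sufficiently small $h$, the following statements hold.
\begin{enumerate}
\item The solution of \eqref{eq:fv} exists on $[0,t_\star]$ and satisfies
\[
\nm{\Pi u(t)-u_h(t)}+\nm{u(t)-Ru_h(t)}\leq Ch^{k+1}.
\]
\item Consider a monotonically stable explicit RK method of order $r>d/2+1$. There is
$\lambda_0>0$ such that, for $\tau\leq\lambda_0h$ and $t^n=n\tau\leq t_\star$,
\[
\nm{\Pi u(t^n)-u_h^n}+\nm{u(t^n)-Ru_h^n}\leq C(h^{k+1}+\tau^r).
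\]
\end{enumerate}
\end{THM}

For $d\leq3$, the theorem applies to every $k\geq2$ and to the usual third-order RK methods.

\subsection{Preliminaries: consistency and linearization}
Let $\bar M_t$ denote multiplication by the cell values $M(u(x_K,t))$. Let $\cA_t$ be the
operator \eqref{eq:A} whose coefficients are the two conjugated matrices in
\eqref{eq:cond2}, evaluated at $a=u(x,t)$ and at $(a,n)=(u(x_F,t),n_F)$, respectively. By
Lemma \ref{lem:energy}, there is a constant $C_1$ such that
\begin{equation}\label{eq:shift}
((\cA_t-C_1I)\zeta,G\zeta)\leq0\quad\forall\zeta,\qquad\nm{\cA_t-C_1I}_G\leq Ch^{-1}.
\end{equation}

\begin{LEM}[Consistency and linearization]\label{lem:lin}
Let $\nm{v}_{W^{k+2,\infty}}\leq C_2$ and $\nm{v-u(t)}_{L^\infty}\leq C_2h$. Let $\xi\in V_h^0$
satisfy $\nm{\xi}\leq C_2h^{d/2+1}$. Then, for small $h$,
\begin{equation}\label{eq:lin}
\big\|\bar M_t\big(\cF_h(\Pi v+\xi)-\Pi\cF(v)\big)-\cA_t\bar M_t\xi\big\|
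\leq C\big(\nm{\xi}+h^{k+1}\big),
\end{equation}
where $C$ depends on $C_2$.
\end{LEM}

\begin{proof}
Fix a face $F$ and let $a_F=u(x_F,t)$ and $e=R(\Pi v+\xi)-v$. The inverse estimate gives
$\nm{\xi}_{L^\infty}\leq Ch$. Hence $v$ and $v+e^\pm$ lie within $Ch$ of $a_F$ on $F$. From
\eqref{eq:flux} we obtain, with $f_n=\sum_in_{F,i}f_i$,
\[
\widehat f(v+e^-,v+e^+,n_F)-f_n(v)=f_n'(a_F)\{e\}-\tfrac12Q(a_F,a_F,n_F)[e]
+O\big(h|e^-|+h|e^+|\big).
\]
Write $e=(R\Pi v-v)+R\xi$ and average over $F$. The part $R\Pi v-v$ contributes $O(h^{k+2})$,
by \eqref{eq:face} in the linear terms and by \eqref{eq:Racc} in the remainder. The part
$R\xi$ contributes to the remainder at most $Ch$ times the maximum of $|\xi|$ over nearby
cells. Summing over the faces of each cell and using $|F|/|K|\leq C/h$, we get
\[
\nm{\cF_h(\Pi v+\xi)-\Pi\cF(v)-\cB\xi}\leq C(\nm{\xi}+h^{k+1}),
\]
where $\cB$ is the operator \eqref{eq:A} with coefficients $f_i'(a_F)$ and $Q(a_F,a_F,n_F)$.

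The block of $\cB$ that couples $K$ to $K'$ vanishes unless these cells are within $Ch$ of each
other. It is a combination of the coefficient matrices on the faces $F\subset\partial K$, with
scalar weights of size $O(h^{-1})$. On such cells, $\bar M_t=M(a_F)+O(h)$. Hence
$\nm{\bar M_t\cB-\cA_t\bar M_t}\leq C$, and \eqref{eq:lin} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:err}}
By \eqref{eq:Racc} and the $L^2$ boundedness of $R$, it suffices to estimate the error in the
cell averages.
\smallskip

\underline{\em Semi-discrete scheme.}
Let $\xi=u_h-\Pi u$ and $\zeta=\bar M_t\xi$, so that $\zeta(0)=0$. As long as
$\nm{\xi}\leq h^{d/2+1}$, the solution can be continued, and Lemma \ref{lem:lin} with $v=u(t)$
gives
\[
\nm{\zeta'-\cA_t\zeta}\leq C(\nm{\zeta}+h^{k+1}).
\]
Here we used that $d\bar M_t/dt$ is bounded. By \eqref{eq:shift} and \eqref{eq:equiv},
\[
\frac{d}{dt}\nm{\zeta}_G^2\leq C\big(\nm{\zeta}_G^2+h^{2k+2}\big).
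\]
Gronwall's inequality yields $\nm{\xi}\leq Ch^{k+1}$. For small $h$ this is less than
$\frac12h^{d/2+1}$, because $k>d/2$. By continuity, the estimate holds on all of
$[0,t_\star]$.
\smallskip

\underline{\em Reference stages.}
Let $a_{ij},b_i$ be the Butcher coefficients. Apply one RK step to \eqref{eq:pde} itself:
\[
U^{(i)}=u(t^n)+\tau\sum_{j<i}a_{ij}\cF(U^{(j)}).
\]
These functions are smooth, uniformly for small $\tau$, and $U^{(i)}=u(t^n)+O(\tau)$. Taylor
expansion in $\tau$ and the order conditions give, in the maximum norm,
\[
u(t^{n+1})=u(t^n)+\tau\sum_ib_i\cF(U^{(i)})+O(\tau^{r+1}).
\]

\underline{\em Fully discrete scheme.}
Let $\xi^n=u_h^n-\Pi u(t^n)$ and $\xi^{(i)}=u_h^{(i)}-\Pi U^{(i)}$, where $u_h^{(i)}$ are the
numerical stages. Set
\[
\zeta^n=\bar M_{t^n}\xi^n,\qquad \zeta^{(i)}=\bar M_{t^n}\xi^{(i)},\qquad
B=\tau(\cA_{t^n}-C_1I).
\]
By \eqref{eq:shift}, we can choose $\lambda_0$ so that $\nm{B}_G\leq c_\star$.

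Assume that $\nm{\xi^n}\leq h^{d/2+1}$. We claim that, with remainders measured in $L^2$,
\begin{equation}\label{eq:stage}
\zeta^{(i)}=\zeta^n+\sum_{j<i}a_{ij}B\zeta^{(j)}+\tau\,O(\nm{\zeta^n}+h^{k+1}),\qquad
\nm{\zeta^{(i)}}\leq C(\nm{\zeta^n}+\tau h^{k+1}).
\end{equation}
This is trivial for $i=1$. If it holds for the earlier stages, then Lemma \ref{lem:lin}
applies to each pair $(U^{(j)},\xi^{(j)})$ with $j<i$. This gives the first relation for stage
$i$, and the second follows from it.

We apply the lemma to the final update in the same way and eliminate the stages with
\eqref{eq:stage}. The result is
\[
\bar M_{t^n}\xi^{n+1}=\Theta(B)\zeta^n+\tau\,O(\nm{\zeta^n}+h^{k+1}+\tau^r).
\]
Since $\nm{\Theta(B)}_G\leq1$ and $\bar M_{t^{n+1}}=\bar M_{t^n}+O(\tau)$, it follows that
\[
\nm{\zeta^{n+1}}_G\leq(1+C\tau)\nm{\zeta^n}_G+C\tau(h^{k+1}+\tau^r).
\]
If the assumption holds at all steps up to $n$, the discrete Gronwall inequality gives
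$\nm{\xi^{n+1}}\leq C(h^{k+1}+\tau^r)$, with $C$ independent of $n$. As $\min(k+1,r)>d/2+1$, this
is at most $h^{d/2+1}$ for small $h$. The induction is complete.\qed

\begin{REM}[Quadrature]
Both theorems remain valid if the face integrals are computed by a rule with nonnegative
weights that is exact for degree $k+1$. Such a rule reproduces the face means of $R\xi$ and
$R\Pi v$. It changes the means of $v$ and $f_n(v)$ in the proof of Lemma \ref{lem:lin} by
$O(h^{k+2})$.
\end{REM}

\begin{REM}[Fluxes with degenerate viscosity]\label{rem:upwind}
If $Q$ is not positive definite, one can take $\mu=0$ and add $-\frac\gamma2[Gu_h]$ to the flux
on $\Gamma^\circ$, with $\gamma\geq\mu_0\beta$. The linearized operator is then \eqref{eq:A} with
$Q_F=I$ and $R=R_\gamma$, and the proofs go through. This scheme, however, is no longer of the
form \eqref{eq:fv}.
\end{REM}

\section{Proofs of technical lemmas}\label{sec:proofs}

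This section proves Lemma \ref{lem:key}. Set $m=k+1$ and $\ell=8dm^2$. Let
$\Lambda=\Lambda(d,\varrho)$ be the constant chosen in Lemma \ref{lem:agg} below. For small $h$,
there is $H\in[\Lambda h,2\Lambda h]$ such that $1/H$ is an integer multiple of $m\ell$.

We use the periodic lattice of points $Hz$ with $z\in\ZZ^d$. Its edges are the pairs
$e=(z,z+\mathbf e_j)$, where $\mathbf e_j$ is a coordinate vector. We also divide $\Omega$ into
cubes $\omega$ of side $m\ell H$ with vertices in $m\ell H\ZZ^d$. Let $W$ be the space of
functions that have degree at most $m$ in each variable on every cube, and let
$V=W\cap C(\Omega)$. The equispaced Lagrange nodes of $V$ are the points $Hz$ with
$z\in\ell\ZZ^d$. Note that
\begin{equation}\label{eq:VW}
V\subset W\quad\text{and}\quad\partial_iV\subset W .
\end{equation}

\subsection{Construction of the aggregates}
A union of cells is called \emph{face-connected} if any two of its cells are joined by a
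chain of its cells in which consecutive members share a face.

\begin{LEM}[Aggregates with non-flat interfaces]\label{lem:agg}
If $\Lambda$ is large enough, the cells can be partitioned into nonempty face-connected
aggregates $S_z\subset\{x:|x-Hz|_\infty<H\}$ with the following property. For each edge
$e=(z,z')$ and each $1\leq i\leq d$, there is a smooth function $\chi_{e,i}$, supported within
distance $H$ of $Hz$, such that $|\chi_{e,i}|\leq C$ and
\begin{equation}\label{eq:port}
(\partial_l\chi_{e,i},\sigma)=\delta_{il}H^{d-1}\Delta_e\sigma
\qquad\forall\sigma\in\cS,\quad1\leq l\leq d .
\end{equation}
Here $\Delta_e\sigma=\sigma_z-\sigma_{z'}$, and $\sigma_z$ is the value of $\sigma$ on $S_z$.
\end{LEM}

\begin{proof}
\underline{\em A reference tiling.}
Write $\mathbb B(x,s)$ for an open ball and define
\[
Y=\Big([-\tfrac12,\tfrac12)^d\cup\bigcup_j\mathbb B(\tfrac12\mathbf e_j,\tfrac18)\Big)
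\setminus\bigcup_j\mathbb B(-\tfrac12\mathbf e_j,\tfrac18).
\]
This is a cube with $d$ bumps and $d$ matching dents. Its integer translates tile $\RR^d$, and
its interior is connected and dense in $Y$. The ball
$\mathbb B_j=\mathbb B(\frac12\mathbf e_j,\frac14)$ has distance at least $\frac14$ from all
tiles other than $Y$ and $Y+\mathbf e_j$.

The map $g\mapsto\int_Y\nabla g=\int_{\partial Y}g\,n$ from $C_c^\infty(\mathbb B_j)$ to $\RR^d$ is
onto. Indeed, a vector orthogonal to its range is orthogonal to all normals of a hemisphere,
and hence is zero. We fix $g_{j,i}\in C_c^\infty(\mathbb B_j)$ with
$\int_Y\partial_lg_{j,i}=\delta_{il}$.
\smallskip

\underline{\em Assignment of the cells.}
The cells that meet a connected open set form a face-connected union, because removing the
$(d-2)$-dimensional skeleton does not disconnect that set. Apply this to the
$h$-neighborhood of a segment and count volumes. It follows that two cells at distance $s$
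are joined by a chain of at most $C(1+s/h)$ cells.

Let $\delta>0$ be fixed below. Choose a connected open set $O$ whose closure lies in the
interior of $Y$, such that every point of $Y$ is within $\delta$ of $O$. Take $\Lambda$ so large
that $1/\Lambda<\min(\delta,\operatorname{dist}(O,\partial Y))$. Call the cells meeting $H(z+O)$
the \emph{core} of $z$. This core is face-connected and lies in $Y_z=H(z+Y)$, so the cores are
disjoint. Every cell is joined to some core by a chain of at most $C\delta H/h$ cells.

Give each core its label $z$. Treat the other cells in order of increasing chain distance
from the union of the cores, and give each the label of a neighbor that is one step closer.
The union $S_z$ of the cells with label $z$ is face-connected, and
\begin{equation}\label{eq:near}
S_z\subset\{x:\operatorname{dist}(x,Y_z)\leq C_3\delta H\},
\end{equation}
where $C_3$ depends only on $d$ and $\varrho$. We require $C_3\delta<\frac14$. Since
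$|x|_\infty\leq\frac58$ on $Y$, this gives the stated inclusion for $S_z$.
\smallskip

\underline{\em The functions $\chi_{e,i}$.}
Let $e=(z,z')$ with $z'=z+\mathbf e_j$, and put $\tilde g_i(x)=g_{j,i}(x/H-z)$. By
\eqref{eq:near}, the support of $\tilde g_i$ meets only $S_z$ and $S_{z'}$. Since
$\int_\Omega\partial_l\tilde g_i=0$, we have
\[
(\partial_l\tilde g_i,\sigma)=\Delta_e\sigma\int_{S_z}\partial_l\tilde g_i\,dx .
\]
Applying \eqref{eq:near} to all aggregates shows that the symmetric difference of $S_z$ and
$Y_z$ lies within $C_3\delta H$ of $\partial Y_z$. Its measure is therefore at most
$C\delta H^d$, and
\[
H^{1-d}\int_{S_z}\partial_l\tilde g_i\,dx=\delta_{il}+O(\delta).
\]
Fix $\delta=\delta(d,\varrho)$ so that this $d\times d$ matrix is within $\frac12$ of the identity.
Combining the $\tilde g_i$ with the entries of its inverse gives \eqref{eq:port}.
\end{proof}

Let $\Pi_\cS$ be the $L^2$ projection onto $\cS$. Each aggregate is face-connected and has a
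bounded number of cells, and $|F|\geq ch^{d-1}$. Summing jumps along chains therefore gives
\begin{equation}\label{eq:poin}
\nm{w-\Pi_\cS w}\leq Ch^{1/2}\jp{w}\qquad\forall w\in V_h^0 .
\end{equation}

The next lemma shows that the $d$ derivatives of a single scalar function can be prescribed
independently, as long as they are tested only against $\cS$.

\begin{LEM}[Prescribing all derivatives at once]\label{lem:real}
Let $B_1,\dots,B_d:\cS\to L^\infty(\Omega)$ be local, with $B_i1=0$. Then there is a local
operator $\Psi:L^\infty(\Omega)\to C^\infty(\Omega)$ such that
\begin{equation}\label{eq:real}
(\partial_i\Psi g,\sigma)=h^{-1}(g,B_i\sigma)
\qquad\forall g\in L^\infty(\Omega),\quad\sigma\in\cS,\quad1\leq i\leq d .
\end{equation}
If all $B_i$ take values in $W$, then $\Psi g=0$ whenever $g\perp W$.
\end{LEM}

\begin{proof}
On a cube $\omega$, the function $B_i\sigma$ depends only on the values $\sigma_z$ with $z$ in a
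lattice box $I$ of bounded size. Fix $z_0\in I$. Since $B_i1=0$,
\[
B_i\sigma=\sum_{z\in I}(\sigma_z-\sigma_{z_0})B_i\mathbf 1_{S_z}\quad\text{on }\omega .
\]
Write each $\sigma_z-\sigma_{z_0}$ as a signed sum of differences $\Delta_e\sigma$ along a simple
path in $I$. Collecting terms over all cubes gives
\[
B_i\sigma=\sum_e(\Delta_e\sigma)\,q_{e,i}.
\]
Here $q_{e,i}$ is independent of $\sigma$, bounded by $C$, and supported within $Ch$ of the edge
$e$. On each cube it is a signed sum of functions $B_i\mathbf 1_{S_z}$. Hence $q_{e,i}\in W$ if
$B_i$ takes values in $W$. Define
\[
\Psi g=h^{-1}H^{1-d}\sum_e\sum_{i=1}^d(g,q_{e,i})\,\chi_{e,i}.
\]
This operator is local because $H$ is comparable to $h$. The identity \eqref{eq:real} follows
from \eqref{eq:port}, and the last assertion is clear from the formula.
\end{proof}

\subsection{An approximation operator orthogonal to derivatives}

\begin{LEM}[Approximation operator]\label{lem:T}
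There are local operators $T:V\to\cS$, $E:\cS\to V$, and $P:V_h^0\to V$ such that $T1=E1=1$
and, for all $\psi\in V$,
\begin{equation}\label{eq:T}
T\psi-\psi\perp W,\qquad ET\psi=\psi,\qquad P\Pi\psi=\psi .
\end{equation}
\end{LEM}

\begin{proof}
For a cube $\omega$ with lower corner $Hz_\omega$, set
\[
\omega'=Hz_\omega+[0,\ell H]^d,\qquad I_\omega=z_\omega+\{1,\dots,\ell-1\}^d .
\]
For $z\in I_\omega$, the aggregate $S_z$ lies in $\omega'\subset\omega$, and $Hz$ is not a
Lagrange node.

Let $q$ have degree at most $m$ in each variable, and let $|q|$ attain its maximum over
$\omega'$ at $x$. There is $z\in I_\omega$ such that $|y-x|_\infty\leq2H$ for all $y\in S_z$. By
Markov's inequality, for these $y$,
\[
|q(y)-q(x)|\leq2Hd\cdot\frac{2m^2}{\ell H}\,|q(x)|=\frac12|q(x)| .
\]
The equivalence of the maximum norms on $\omega'$ and $\omega$ then gives
\begin{equation}\label{eq:uni}
\nm{q}_{L^\infty(\omega)}\leq C\max_{z\in I_\omega}|\av{q}_{S_z}| .
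\end{equation}

Define $J:V_h^0\to W$ by letting $(Jv)|_\omega$ be the polynomial $q$ that minimizes
$\sum_{z\in I_\omega}|\av{q-v}_{S_z}|^2$. By \eqref{eq:uni}, $J$ is well defined and local, and
$J\Pi q=q$ for all $q\in W$. Let $Pv\in V$ be obtained by averaging the one-sided values of $Jv$
at each Lagrange node. Then $P$ is local and $P\Pi\psi=\psi$.

For bounded $g$, define $J^\top g\in V_h^0$ by $(J^\top g,v)=(g,Jv)$ for all $v\in V_h^0$. Its value
on $K$ is $|K|^{-1}(g,J\mathbf 1_K)$, so $J^\top$ is local. The function $Jv$ depends only on the
means of $v$ over the aggregates $S_z$ with $z\in\bigcup_\omega I_\omega$. Hence $J^\top g$ belongs
to $\cS$ and vanishes on all other aggregates. Moreover,
\begin{equation}\label{eq:Jt}
(J^\top g,q)=(g,J\Pi q)=(g,q)\qquad\forall q\in W .
\end{equation}

Let $T_0\psi\in\cS$ take the value $\psi(Hz)$ on $S_z$, and set
\[
T\psi=T_0\psi+J^\top(\psi-T_0\psi).
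\]
Then $T$ is local, $T1=1$, and \eqref{eq:Jt} gives $T\psi-\psi\perp W$. Finally, let
$E\sigma\in V$ take the value $\sigma_z$ at each Lagrange node $Hz$. The term with $J^\top$
vanishes on the aggregates of these nodes, so $ET\psi=\psi$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
\;\smallskip

\underline{\em The operator $G$.}
Let $Z=I-\Pi P$, and let $C_T$ be a uniform bound for the $L^2$ norm of $T$. With
$\kappa=2C_T^2+\frac12$, define $G$ by
\begin{equation}\label{eq:G}
(Gv,w)=(Pv,Pw)+(TPv,Zw)+(Zv,TPw)+\kappa(Zv,Zw).
\end{equation}
This operator is symmetric. Taking indicator functions of cells for $v$ and $w$ shows that it
is local, and hence bounded. Since $v=\Pi Pv+Zv$, Young's inequality gives
\[
(Gv,v)\geq\tfrac12\nm{Pv}^2+\tfrac12\nm{Zv}^2\geq\tfrac14\nm{v}^2 .
\]
This proves part (1). For $\psi\in V$ we have $P\Pi\psi=\psi$ and $Z\Pi\psi=0$. Thus, by
\eqref{eq:T} and $Pw\in W$,
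\[
(G\Pi\psi,w)=(\psi,Pw)+(T\psi,w)-(T\psi,Pw)=(T\psi,w).
\]
In other words,
\begin{equation}\label{eq:GT}
G\Pi\psi=T\psi\in\cS .
\end{equation}

\underline{\em Skew-symmetry on $\cS$.}
The operators $B_i=h\partial_iE$ are local and vanish on constants. By \eqref{eq:VW}, they take
values in $W$. Let $\Psi_1$ be the corresponding operator from Lemma \ref{lem:real}, and define
\[
\Phi_1\sigma=E\sigma-\Psi_1(\sigma-E\sigma),\qquad\sigma\in\cS .
\]
By \eqref{eq:real} and periodicity,
\begin{equation}\label{eq:skew}
(\partial_i\Phi_1\sigma,\sigma)=(\partial_iE\sigma,\sigma)-(\sigma-E\sigma,\partial_iE\sigma)
=(\partial_iE\sigma,E\sigma)=0 .
\end{equation}
This correction costs no accuracy, because $T\psi-\psi$ is orthogonal to the space that
contains the derivatives. Indeed, \eqref{eq:T} and the last part of Lemma \ref{lem:real} give
\begin{equation}\label{eq:rep}
\Phi_1T\psi=\psi-\Psi_1(T\psi-\psi)=\psi\qquad\forall\psi\in V .
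\end{equation}
In particular, $\Phi_11=1$.
\smallskip

\underline{\em Cancellation of the mixed terms.}
The operators $B_i=h\Pi\partial_i\Phi_1$ are also local and vanish on constants. Lemma
\ref{lem:real} provides a local operator $\Psi_2$ such that
\begin{equation}\label{eq:mixed}
(\partial_i\Psi_2g,\sigma)=(g,\partial_i\Phi_1\sigma)\qquad\forall g\in V_h^0,\quad\sigma\in\cS .
\end{equation}
For $w\in V_h^0$, write $\sigma=\Pi_\cS w$ and $w'=w-\sigma$, and define
\[
\Phi w=\Phi_1\sigma-\Psi_2w' .
\]
The operator $\Phi$ is local and its values are Lipschitz functions. It agrees with $\Phi_1$
on $\cS$, so \eqref{eq:GT} and \eqref{eq:rep} prove part (2).

By \eqref{eq:skew} and \eqref{eq:mixed},
\begin{align*}
(D_iw,w)&=(\partial_i\Phi_1\sigma,\sigma)+(\partial_i\Phi_1\sigma,w')
-(\partial_i\Psi_2w',\sigma)-(\partial_i\Psi_2w',w')\\
&=-(\Pi\partial_i\Psi_2w',w').
\end{align*}
We polarize this identity, and then use the locality of $h\Pi\partial_i\Psi_2$ and
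\eqref{eq:poin}:
\[
|(D_iv,w)+(D_iw,v)|=|(\Pi\partial_i\Psi_2v',w')+(\Pi\partial_i\Psi_2w',v')|
\leq Ch^{-1}\nm{v'}\nm{w'}\leq C_0\jp{v}\jp{w}.
\]
This proves part (3).\qed

\section{Conclusions}\label{sec:con}

On every sufficiently fine quasi-uniform periodic simplicial mesh, and for every $k\geq2$,
there is a local $k$-exact reconstruction that makes the classical FV scheme stable when the
flux is uniformly dissipative. For $k>d/2$, the scheme attains the order $k+1$ for smooth
solutions of nonlinear symmetrizable systems. The proof shows that a two-sided jump estimate,
of the kind found in \cite{Sun} for the removal of one polynomial degree, can be arranged
even when only cell averages are kept.

Several questions remain. We do not know how small the stencils can be, or whether a
reconstruction independent of the equation can stabilize the pure upwind flux on all meshes.
Physical boundaries, strongly graded meshes, and piecewise linear reconstructions are also
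not covered by the present analysis.

\end{document}
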